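\documentclass[pre,aps,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\La}{\left\langle}
\newcommand{\Ra}{\right\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Sharp Learning Curves for Mutual Information Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two networks with dependent inputs can be trained without labels by maximizing the mutual information of their outputs. For perceptrons, Urbanczik calculated the learning curves of this procedure assuming replica symmetry. I determine their asymptotic form rigorously and find that it differs from the replica symmetric one. With $\alpha$ examples per weight and independent inputs, the largest empirical mutual information is $[2\ln(K\alpha)+O(1)]/\alpha$, uniformly in the number $K\geq3$ of output classes. For two classes it is $[1+o(1)]\ln\ln\alpha/\alpha$. If the inputs share a label, the generalization error decays at the optimal rate $1/\alpha$, even when the networks have too many classes. For three classes, two of them rare with total probability $z$, the structure is recognized in a discontinuous transition at $\alpha=[2+o(1)]/z$. Forcing the networks to agree lowers this threshold by an unbounded factor.
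\end{abstract}
\maketitle

\section{Introduction}

An unsupervised learner needs a criterion for deciding which features of a high dimensional signal are worth keeping. When there are two dependent signals $X_1$ and $X_2$, information theory offers one: keep what they have in common. The information bottleneck \cite{Tis99} applies this idea by compressing one signal. Becker and Hinton \cite{Beck92} compress both and maximize the mutual information of the two encodings. Their objective remains in use for clustering \cite{Ji19}.

In practice the information has to be estimated on a training set, and maximizing the estimate also rewards accidental coincidences. Urbanczik \cite{Urb03} showed, for a general data model, that the procedure succeeds with infinitely many examples. He then calculated learning curves for perceptrons and found slow convergence, several phase transitions and a large benefit from regularization. His calculation assumes replica symmetry, which he noted must be broken in many of the cases considered.

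Rigorous results exist for related problems. In co-training, the error can be bounded by the rate at which two classifiers disagree \cite{Das01}. Montanari and Zhou \cite{MZ22} give outer and inner bounds on the distributions obtainable by projecting Gaussian data, and Bartl and Mendelson \cite{BM23} give uniform, variance sensitive bounds on their distribution functions. Variational formulas have recently been proved for the free energy of a single perceptron whose energy is a sum over examples \cite{OAI26,CM26}. To my knowledge, none of these works yields the learning curves of Becker and Hinton's procedure. Here two networks are coupled by an objective which is not a sum over examples, and the optimal classes turn out to shrink as the sample grows.

I first give a convergence rate for the general data model. I then turn to perceptrons and replace the replica calculation by two inequalities which hold for all students. These lead to asymptotically exact learning curves for the scenarios of Ref.~\cite{Urb03}. The proofs are in the appendix.

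\section{General Characteristics}

I use the data model of Ref.~\cite{Urb03}. Each signal determines a common label $\tau=\tau_1(X_1)=\tau_2(X_2)$, which takes $K_0$ values with probabilities $z_k>0$. Given the label, the signals are independent:
\begin{equation}
p(x_1,x_2)=\sum_k z_k\,p(x_1|k)\,p(x_2|k). \label{model}
\end{equation}
Thus $I(X_1;X_2)=S(\tau)$, where $S$ is Shannon's entropy. All logarithms are natural.

The students $\sigma_i$ have $K\geq K_0$ possible outputs $u_i=\sigma_i(X_i)$. The training set $\D$ consists of $m$ independent pairs $(X_1^\mu,X_2^\mu)$, and $I(\D,\sigma)$ is the mutual information of the empirical distribution of $(u_1,u_2)$. Since output labels are arbitrary, the generalization error is defined by
\[
\varepsilon_i=\min_\phi\Prob[\phi(\sigma_i(X_i))\neq\tau],
\]
where $\phi$ runs over all maps from outputs to labels.

For any distribution of $(\tau,u_1,u_2)$, the chain rule gives
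\begin{equation}
I(u_1;u_2)\leq I(u_i;\tau)+I(u_1;u_2|\tau). \label{chain}
\end{equation}
The last term vanishes on new inputs, so on the training set it measures over-fitting. If the teachers $\tau_i$ are among the available students, a maximizing pair has $I(u_1;u_2)\geq S(\tau)$ on $\D$, and hence
\begin{equation}
S(\tau|u_i)\leq I(u_1;u_2|\tau). \label{basic}
\end{equation}
A counting argument now gives a rate.

\begin{theorem}
Suppose the students available for either signal produce at most $\Pi(m)$ output patterns on any $m$ inputs. With probability at least $1-\zeta$, the empirical distributions of all pairs satisfy
\begin{equation}
m\,I(u_1;u_2|\tau)\leq 2\ln\Pi(m)+3K^3\ln(m+1)+\ln(1/\zeta). \label{count}
\end{equation}
With probability at least $1-3\zeta$, all pairs with $I(\D,\sigma)\geq I(\D,\tau)$ satisfy
\[
m\,\varepsilon_i\leq C\,[\ln\Pi(2m)+K^3\ln(m+1)+\ln(1/\zeta)],
\]
where $C$ is an absolute constant.
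\end{theorem}

Apart from the term $K^3\ln(m+1)$, this has the form of the classical bound for supervised learning with noiseless labels. The number $K_0$ need not be known.

\section{Statistical Physics}

Let each $X_i$ now be a standard Gaussian vector in $N$ dimensions. The teachers are perceptrons with unit weight vectors $B_i$ and common ascending biases $\kappa^k$. The students have unit weight vectors $J_i$, ascending biases $\lambda_i^k$, and outputs
\[
u_i=\sum_{k=1}^{K-1}\Theta(f_i-\lambda_i^k),\qquad f_i=J_i^TX_i .
\]
Set $R_i=J_i^TB_i$ and $\theta_i=(1-R_i^2)^{1/2}$. For $K_0=1$ the signals are independent; this is the random map problem.

I write $g,g_i$ for independent standard Gaussians, $\gamma$ for their law, $\varphi$ for their density, and $H(t)=\Prob[g>t]$. The Kullback--Leibler divergence is $D(\cdot\|\cdot)$.

The limit $N\to\infty$ with $m/N\to\alpha$ is always taken first, and statements about it hold almost surely. By $I(\alpha)$ I mean any limit point of $\max_\sigma I(\D,\sigma)$, so bounds on $I(\alpha)$ apply to both the upper and the lower limit.

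Consider any sequence of student pairs, which may depend on the data. The input matrices have norm $O(\sqrt m)$, so the empirical laws of $(\tau,f_1,f_2,u_1,u_2)$ are tight. Along a subsequence they converge to a law $Q$, while $R_i$ and $\lambda_i^k\in[-\infty,\infty]$ converge too. I call this a \emph{limit state}, and denote by $P$ the corresponding law for new inputs. Under $Q$ the field $f_i$ lies in the class interval
\[
V_{u_i}=[\lambda_i^{u_i},\lambda_i^{u_i+1}],\qquad \lambda_i^0=-\infty,\quad\lambda_i^K=\infty .
\]
However, $u_i$ need not be a function of $f_i$, because a finite fraction of the examples can sit on a decision boundary.

For this reason $Q$ can be singular, and it is useful to blur the fields. Set $\tilde f_i=f_i+\delta_ig_i$, and let $Q^\delta$ and $P^\delta$ be the resulting laws of $(\tau,\tilde f_1,\tilde f_2)$.

\begin{prop}
Every limit state satisfies, for all $\delta_1,\delta_2>0$,
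\begin{equation}
D(Q^\delta\|P^\delta)\leq\frac1{2\alpha}\sum_{i=1}^2\ln\left(1+\frac{\theta_i^2}{\delta_i^2}\right). \label{blur}
\end{equation}
For the laws of $(\tau,\tilde f_i)$ alone, only the $i$-th term is needed.
\end{prop}

This is an annealed bound for a small cloud of weight vectors around each student. The technique comes from PAC-Bayesian analysis \cite{Cat07}, and the result is a relative of the outer bound in Theorem 2.2 of Ref.~\cite{MZ22}.

The main technical step is to remove the blur without losing a constant factor. Call a set of biases \emph{$r$-regular}, where $0<r\leq1$, if they lie in $[-1/r,1/r]$ and are at least $r$ apart. Let $c_j=(1-2^{-1/2})2^{-j/2}$ for $j\geq0$; these weights sum to one.

\begin{prop}
For all $\epsilon>0$ and $K$ there is an $\eta\in(0,1)$ with the following property. Take $r$-regular biases defining at most $K$ classes, and any random pair $(f,u)$ with $f\in V_u$. Let $p_u$ be the law of $u$ and $a_u=\gamma(V_u)$. Let $Q_j$ and $P_j$ be the laws of $f+\eta r2^{-j}g$ and $g_1+\eta r2^{-j}g$. Then
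\begin{equation}
D(p\|a)\leq(1+\epsilon)\sum_{j\geq0}c_j\,D(Q_j\|P_j). \label{unblur}
\end{equation}
\end{prop}

Since (\ref{unblur}) is linear in the divergences, it can be applied conditionally on other variables and then averaged. For the random map problem, apply it to $u_1$ given $u_2$, and then to $u_2$ given $\tilde f_1$. The chain rule and (\ref{blur}) show that students with $r_i$-regular biases obey
\begin{equation}
I(u_1;u_2)\leq D(Q_{u_1u_2}\|P_{u_1u_2})\leq\frac{1+\epsilon}{\alpha}\left[\ln\frac1{r_1r_2}+C_{\epsilon,K}\right]. \label{regular}
\end{equation}
So over-fitting is governed by the finest scale which the classes resolve.

Very large biases play no role. In any scenario, deleting those with
\begin{equation}
|\lambda|>\Lambda=\sqrt{8\ln\alpha} \label{cut}
\end{equation}
changes entropies and informations under $Q$ by only $O(1/\alpha)$, as shown in Appendix B.

\section{Learning Curves}

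I begin with the random map problem, where all the information found by the students is spurious.

\begin{theorem}
Let the two signals be independent.

(a) There is an absolute constant $C$ such that, for all $K\geq3$ and all $\alpha\geq2$,
\begin{equation}
\frac{2\ln(K\alpha)-C}{\alpha}\leq I(\alpha)\leq\frac{2\ln(K\alpha)+2}{\alpha}. \label{three}
\end{equation}

(b) For $K=2$ and $\alpha\to\infty$,
\begin{equation}
I(\alpha)=[1+o(1)]\,\frac{\ln\ln\alpha}{\alpha}. \label{two}
\end{equation}
\end{theorem}

Both laws differ from the replica symmetric picture. For $K=2$, Ref.~\cite{Urb03} finds that the optimal bias stays at zero. The replica symmetric equations given there then describe students which correct a disagreement whenever one field is smaller than some $\Delta$, with $1/\alpha\propto\Delta^3$ for large $\alpha$. The outputs acquire a correlation proportional to $\Delta$, so those equations predict $I(\alpha)\propto\alpha^{-2/3}$. This exponent is incorrect.

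The optimal bias does not stay at zero either. By (\ref{regular}), students with bounded biases only reach $O(1/\alpha)$. Comparing (\ref{regular}) and (\ref{cut}) with (\ref{two}) shows that maximizers have $|\lambda_i^1|=(\ln\alpha)^{1/2+o(1)}$. The reason is geometric: a half-space at distance $\lambda$ from the origin changes substantially under a rotation by an angle $1/\lambda$, so each student has about $\lambda^N$ effectively different choices. The same effect governs the capacity of the perceptron with a large negative margin \cite{MZZ24}.

For $K=3$, the replica symmetric solution at large $\alpha$ emulates a non-monotonic perceptron with a wide middle class. By (\ref{regular}), such students also reach only $O(1/\alpha)$, and in a maximizing pair at least one student has two biases within $\alpha^{-1+o(1)}$ of each other. The students constructed in the proof each use a slab of width $O(1/\alpha)$ and place the same $2N-4$ examples in both slabs. Further classes subdivide the slab, which explains why $K$ enters (\ref{three}) only logarithmically.

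Next, let the data have structure. Here Theorem 1 only gives an error of order $\ln\alpha/\alpha$, and (\ref{three}) might suggest that the logarithm is real when the students have spare classes. It is not.

\begin{theorem}
Fix teachers with $K_0\geq2$ classes, and let $K\geq K_0$. There are constants $c,C>0$, depending only on $K$ and the teacher biases, such that for $\alpha\geq2$ every limit state of maximizing pairs has
\begin{equation}
\theta_i\leq C/\alpha,\qquad\varepsilon_i\leq C/\alpha .
\end{equation}
Conversely, if $B_1$ is uniformly distributed, any rule for choosing a student has $\varepsilon_1\geq c/\alpha$ with probability tending to one, even if it is given the labels.
\end{theorem}

So for fixed teachers the slow convergence in the random map problem does not affect the final rate. It does determine when learning begins. Consider the three class scenario of Ref.~\cite{Urb03}, with $K=K_0=3$ and teacher biases $\pm\kappa$. The two outer classes have total probability $z=2H(\kappa)$. The transition can be located exactly when they are rare.

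\begin{theorem}
Let $\alpha=n/z$ with fixed $n>0$, and let $\kappa\to\infty$. Then
\begin{equation}
\frac{I(\alpha)}{I(X_1;X_2)}\to\max\left\{1,\frac2n\right\}.
\end{equation}
The following hold uniformly over the limit states of maximizing pairs.

(a) If $n<2$, all biases are $o(\kappa)$. On new inputs, the mutual information of the outputs is a vanishing fraction of $I(X_1;X_2)$.

(b) If $n>2$, then $|R_i|\to1$, $\lambda_i^1/\kappa\to-1$ and $\lambda_i^2/\kappa\to1$.

(c) If the maximization is restricted to pairs whose outputs agree on $\D$, the conclusion of (b) holds for every $n>0$.
\end{theorem}

The rescaled biases thus jump at $\alpha=[2+o(1)]/z$, when the training set contains as many rare examples as the two students have weights. The restriction in (c) is the regularization proposed in Ref.~\cite{Urb03}. Its benefit, measured by the number of examples needed to recognize the structure, becomes arbitrarily large for rare classes.

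\section{Conclusion}

The asymptotic learning curves of mutual information maximization can be found without any assumption about replica symmetry. Two qualitative findings of Ref.~\cite{Urb03} are confirmed: structure can be recognized in a discontinuous transition, and forcing the networks to agree helps greatly. The form of the optimal students and the decay of the spurious information are different, however. Over-fitting is driven by classes of vanishing probability, and it changes from $\ln\ln\alpha/\alpha$ to $2\ln\alpha/\alpha$ as soon as a third output class is allowed.

The results have limitations. They are sharp for large $\alpha$ or large $K$, and do not give the positions of the transitions at moderate values. I have not optimized the constants, and (\ref{two}) is approached very slowly. I have also not shown that $\max_\sigma I(\D,\sigma)$ converges at fixed $\alpha$. Finally, the theorems concern global maximizers, and leave open how much spurious information an efficient algorithm can find.

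\appendix
\section*{Appendix}

Constants $c,C$ may change from line to line. They may depend on $K$, except in Appendix C. I write $Q(W)$ for the mean of $W$ under $Q$, and $\La\cdot\Ra$ for other averages.

Besides the chain rule and data processing \cite{Cov91}, the main tool is the Donsker--Varadhan formula $D(Q\|P)=\sup_W[Q(W)-\ln P(e^W)]$, with $W$ bounded. Writing $D=D(Q\|P)$, it gives for events $U$ and $t>0$
\begin{equation}
Q(W)\leq D+P(e^W-1),\qquad Q(U)\leq\frac{D+e^tP(U)}t,\qquad P(U)\leq2[Q(U)+D]. \label{E}
\end{equation}

Three elementary facts are also needed. First, $\Prob[|t+g|\leq1]\geq\varphi(t)\int_{-1}^1e^{-s^2/2}ds\geq1.7\varphi(t)$. Therefore, for $t\geq0$,
\begin{equation}
\max\{H(t),\La(g-t)_+\Ra\}\leq\Prob[|t+g|\leq1]. \label{cross}
\end{equation}
So noise of size $\delta$ carries a field across a bias with at most the probability that it ends within $\delta$ of that bias.

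Second, let $q$ be the overlap of a fixed and a uniformly random unit vector, and $\vartheta=(1-q^2)^{1/2}$. Then $\vartheta^2$ has the law Beta$(\frac{N-1}2,\frac12)$, which stochastically dominates Beta$(\frac{N-1}2,1)$. Hence
\begin{equation}
\Prob[\vartheta\leq t]\leq t^{N-1},\qquad\La\vartheta^{-p}\Ra\leq N\quad(0\leq p\leq N-2). \label{cap}
\end{equation}

Third, a perceptron's output pattern is fixed by the signs of $(K-1)m$ linear forms in $d=N+K-1$ parameters. For $(K-1)m\geq d$, Sauer's lemma gives
\begin{equation}
\Pi(m)\leq[e(K-1)m/d]^d. \label{sauer}
\end{equation}

\subsection*{A. Proof of Theorem 1}

By (\ref{model}), the law of $\D$ is unchanged if the $X_2^\mu$ are permuted uniformly at random within each label class. Condition on the unpermuted data and fix an output pattern for each student.

In a class with $m_k$ examples, a contingency table $T$ with the given margins $T',T''$ has probability
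\[
\binom{m_k}{T}\Big/\left[\binom{m_k}{T'}\binom{m_k}{T''}\right]\leq(m_k+1)^{2K}e^{-m_kI(T)}.
\]
Here $I(T)$ is the mutual information of the table, and I used the standard entropy bounds on multinomial coefficients \cite{Cov91}. There are at most $(m+1)^{K^2}$ tables per class, so
\[
\Prob[mI(u_1;u_2|\tau)\geq t]\leq(m+1)^{3K^3}e^{-t}.
\]
A union bound over the pairs of patterns proves (\ref{count}).

Since $1-\max_kp_k\leq S(p)$, the majority map $\phi$ has training error at most $S(\tau|u_i)$. This is bounded by (\ref{basic}) and (\ref{count}). Now use the relative Vapnik--Chervonenkis inequality \cite{BBL04}: for a family of events with growth function $\Pi'$, with probability $1-\zeta$ each event has probability at most twice its empirical frequency plus $5\ln[4\Pi'(2m)/\zeta]/m$. The events $\{\phi(\sigma_i)\neq\tau\}$ have $\Pi'\leq K^K\Pi$, which completes the proof.

\subsection*{B. Proofs of the two propositions}

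\emph{Proposition 1.} Write $J_i=R_iB_i+\theta_ie_i$ with a unit vector $e_i\perp B_i$. Set $b_i=B_i^TX_i$ and $y_i=e_i^TX_i$. The components of $X_1,X_2$ orthogonal to the teachers are standard Gaussian, and independent of each other and of $(\tau,b_1,b_2)$.

Fix a bounded Lipschitz function $W(\tau,b,y)$. For arbitrary $e_i'\perp B_i$, let $W^\mu(e')$ be its value on example $\mu$, with $e'$ in place of $e$. Put $\Psi(e')=\ln\La e^{W^\mu(e')}\Ra$, a bounded continuous function of $|e_1'|,|e_2'|$.

Let $\pi$ be the centered Gaussian measure for $e'$ with variance $(1+\delta_i^2)/(N-1)$ per component of $e_i'$. Let $\rho_e$ have mean $e$ and variance $\delta_i^2/(N-1)$. Then
\[
D(\rho_e\|\pi)=\frac{N-1}2\sum_i\ln(1+\delta_i^{-2}).
\]
The partition function $\int d\pi\exp[\sum_\mu W^\mu-m\Psi]$ has mean one. By Markov's inequality and the Borel--Cantelli lemma it is eventually below $m^2$. The Donsker--Varadhan formula then gives, simultaneously for all $e$,
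\[
\int d\rho_e\Big[\frac1m\sum_\mu W^\mu-\Psi\Big]\leq\frac{D(\rho_e\|\pi)+2\ln m}m .
\]
Under $\rho_e$, the field $y_i^\mu$ acquires Gaussian noise of variance $\delta_i^2|X_i^{\mu\perp}|^2/(N-1)$. This tends to $\delta_i^2$ uniformly in $\mu$. Also $|e_i'|^2\to1+\delta_i^2$ in probability, uniformly in $e$.

Pass to a subsequence along which the empirical law of $(\tau,b,y)$ converges. Take the supremum over a countable family of $W$ which suffices in the Donsker--Varadhan formula. The divergence between the limiting and the population law of $(\tau,b_i,y_i+\delta_ig_i)_{i=1,2}$ is then at most $(2\alpha)^{-1}\sum_i\ln(1+\delta_i^{-2})$. This holds for all rational $\delta_i$, and by lower semicontinuity for all $\delta_i>0$. Letting one $\delta_i\to\infty$ removes that field and its term.

Finally $f_i=R_ib_i+\theta_iy_i$. Replace $\delta_i$ by $\delta_i/\theta_i$, or discard $y_i$ if $\theta_i=0$. Data processing gives (\ref{blur}).

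\medskip
\emph{Deleting large biases.} Use (\ref{blur}) for one field with $\delta=1$. We have
\[
Q(f\geq\Lambda)\leq2Q^\delta(\tilde f\geq\Lambda),\qquad P^\delta(\tilde f\geq\Lambda)\leq\alpha^{-2},
\]
and likewise for the lower tail. So (\ref{E}) with $t=\ln\alpha$ gives $Q(|f|\geq\Lambda)\leq C/(\alpha\ln\alpha)$. When $|f|<\Lambda$, the output after the deletion determines the original one. The conditional entropy of the original output is therefore $O(1/\alpha)$.

\medskip
\emph{Proposition 2.} Put $\delta_j=\eta r2^{-j}$, $D_j=D(Q_j\|P_j)$ and $D_*=D(p\|a)$. By data processing $D_j$ is nondecreasing. We may assume $\sum_jc_jD_j<D_*$, and then
\[
D_j\leq d_j:=2^{j/2}D_* .
\]
It suffices to show that $D_0/D_*$ is at least a number arbitrarily close to one. In this proof $o(1)$ refers to $\eta\to0$ and is uniform in $r$, the biases and the law of $(f,u)$.

The first step, a chaining argument, controls the effect of the noise on the class probabilities. Fix a bias $\lambda$ and let $\bar a=r\varphi(\lambda)$. By regularity, $\bar a\leq Ca_u$ for both adjacent classes, and the density of $P_j$ at $\lambda+x$ is at most $C\varphi(\lambda)e^{|x|/r}$. Define
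\[
\Gamma_j=(Q_j-P_j)[\lambda,\infty),\qquad\nu_j=\eta2^{-j}\bar a,
\]
and let $\Gamma_\infty$ be the sum of $p_u-a_u$ over the classes above $\lambda$.

Since $\delta_j^2=4\delta_{j+1}^2$, we have $\Gamma_j-\Gamma_{j+1}=(Q_{j+1}-P_{j+1})(G_j)$ for a function with
\[
|G_j(x)|=H\left(\frac{|x-\lambda|}{\sqrt3\,\delta_{j+1}}\right),\qquad P_{j+1}(G_j^2)\leq C\nu_j .
\]
As long as $d_j<\nu_j$, use (\ref{E}) with $W=\pm(d_j/\nu_j)^{1/2}G_j$ and $e^W-1\leq W+W^2$. This gives
\[
|\Gamma_j-\Gamma_{j+1}|\leq C\sqrt{d_j\nu_j}=C2^{-j/4}\sqrt{\eta\bar aD_*}.
\]
At the first $j$ with $d_j\geq\nu_j$, put $U=[\lambda-\delta_j,\lambda+\delta_j]$. By (\ref{cross}) and (\ref{E}), for $t\geq1$,
\[
|\Gamma_j-\Gamma_\infty|\leq Q_j(U)+P_j(U)\leq d_j/t+Ce^t\nu_j .
\]
Here $\nu_j\leq\sqrt{d_j\nu_j}\leq\sqrt{\eta\bar aD_*}$. If $j\geq1$, then $d_j\leq3\nu_j$ and I take $t=1$. If $j=0$, I take $e^t=\eta^{-1/4}$. Now sum over the scales and write $\tilde p_u=Q_0(V_u)$, $\tilde a_u=P_0(V_u)$. The result is
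\begin{equation}
|(\tilde p_u-\tilde a_u)-(p_u-a_u)|\leq o(1)\big(D_*+\sqrt{a_uD_*}\big). \label{resid}
\end{equation}
The density bound also gives $\tilde a_u=[1+o(1)]a_u$.

The second step constructs a test function. Fix $L\geq2$ and $s\geq1$, and let
\[
w_u=\max\{\ln(p_u/a_u),-L\},\qquad w_u'=\min\{w_u,L\},\qquad w_u''=w_u-w_u' .
\]
The terms $F_u=p_u\ln(p_u/a_u)-p_u+a_u$ are nonnegative and sum to $D_*$. Viewing them as functions of $p_u/a_u$, one checks that
\begin{gather*}
w_up_u-a_u(e^{w_u}-1)\geq[1-(L+1)e^{-L}]F_u,\qquad a_u{w_u'}^2\leq C_LF_u,\\
\max\{p_u,w_u''p_u\}\leq F_u\quad\text{if }w_u''>0 .
\end{gather*}
For $x\in V_u$ define
\[
W(x)=w_u'+\max\{w_v'':\mathrm{dist}(x,V_v)\leq s\delta_0\}.
\]
The noise exceeds $s\delta_0$ in size with probability $2H(s)$. The $s\delta_0$-neighborhood of $V_u$ has $P_0$-measure $[1+o(1)]a_u$. Also $e^L(e^{w_u''}-1)=e^{w_u}-e^{w_u'}$. Hence
\begin{align*}
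Q_0(W)&\geq\sum_u\tilde p_uw_u'+[1-2H(s)]\sum_up_uw_u'',\\
P_0(e^W-1)&\leq\sum_u\tilde a_u(e^{w_u'}-1)+[1+o(1)]\sum_ua_u(e^{w_u}-e^{w_u'}).
\end{align*}
Removing the tildes changes the $u$-th term of the difference by
\[
w_u'[(\tilde p_u-\tilde a_u)-(p_u-a_u)]-(\tilde a_u-a_u)(e^{w_u'}-1-w_u').
\]
This is $o(1)D_*$, by (\ref{resid}) and $a_u{w_u'}^2\leq C_LD_*$. So (\ref{E}) yields
\[
D_0\geq[1-(L+1)e^{-L}-2H(s)-o(1)]\,D_* .
\]
Choose $L$ and $s$ large, and then $\eta$ small.

\subsection*{C. Proof of Theorem 2(a)}

The upper bound follows from (\ref{count}) and (\ref{sauer}) with $\zeta=m^{-2}$. For the lower bound I combine a second moment estimate with concentration, a device due to Frieze \cite{Fri90}.

Let $A=6\cdot4^{11}$ and first assume $\alpha\geq2A$. Take the symmetric interval of Gaussian measure $a=A/\alpha$, which lies in $[-1,1]$. Divide it into $L=K-2$ intervals $V_1,\ldots,V_L$ of equal measure, and use these as the inner classes of both students. The set $E=\bigcup_lV_l\times V_l$ has measure $a^2/L$, and $E=-E$.

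With $k=2(N-2)$ and uniform probability measures $dJ_i$, define
\[
Z=\sum_{|\mathcal T|=k}\int dJ_1dJ_2\prod_{\mu\in\mathcal T}1_E(f_1^\mu,f_2^\mu),
\]
where $\mathcal T$ runs over sets of examples. Then
\[
\frac{\La Z^2\Ra}{\La Z\Ra^2}=\sum_{j=0}^kh_j\La\rho^j\Ra,\qquad\rho=\frac{\Prob[f'\in E\,|\,f\in E]}{\Prob[f\in E]} .
\]
Here $h_j\leq\binom kj(k/m)^j$ is the probability that two random $k$-sets share $j$ elements. The fields $f,f'$ belong to two independent random student pairs, with overlaps $q_i$ and $\vartheta_i=(1-q_i^2)^{1/2}$.

Given $f$, the $f_i'$ are independent, and each falls in $V_l$ with probability at most $2a/(L\vartheta_i)$. Using this for both fields, or only for the one with the larger $\vartheta_i$, gives
\begin{equation}
\rho\leq\frac4{\vartheta_1\vartheta_2},\qquad\rho\leq\frac2{a\sqrt{\vartheta_1\vartheta_2}}. \label{rho}
\end{equation}
Moreover, the joint density of $(f,f')$ divided by the product of the marginals is at most $\prod_i\vartheta_i^{-1}\exp(q_if_if_i'/\vartheta_i^2)$. Symmetrizing under $f'\to-f'$ gives
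\[
\rho\leq(\vartheta_1\vartheta_2)^{-1}\cosh\big(|q_1|/\vartheta_1^2+|q_2|/\vartheta_2^2\big).
\]
If both $|q_i|\leq1/2$, this is at most $(\vartheta_1\vartheta_2)^{-5}$. Otherwise $\vartheta_1\vartheta_2\leq\sqrt3/2$, and the first bound in (\ref{rho}) applies. In all cases $\rho\leq(\vartheta_1\vartheta_2)^{-11}$.

So (\ref{cap}) gives $\La\rho^j\Ra\leq N^2$ for $j\leq(N-2)/11$. For larger $j$, use the second bound in (\ref{rho}), Eq.~(\ref{cap}) and $k/m\leq3/\alpha$:
\[
h_j\La\rho^j\Ra\leq4^{N-2}(6/A)^jN^2\leq N^2 .
\]
Thus $\La Z^2\Ra\leq3N^3\La Z\Ra^2$.

Let $Z'\leq Z$ count only those students for which each inner class has empirical frequency at most $3a/L$. For fixed $\mathcal T$ and $J$, condition on the examples of $\mathcal T$ falling in $E$. By the law of large numbers, these frequencies then converge to a value at most $2a/L$. So $\La Z'\Ra\geq\La Z\Ra/2$ for large $N$, and Cauchy--Schwarz gives
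\[
\Prob[Z'>0]\geq1/(12N^3).
\]
If $Z'>0$, take a pair contributing to it. Apply (\ref{E}) with $W=1_E\ln(L\alpha)$ to the empirical law of its outputs and the product of the two marginals. This gives
\begin{equation}
\max_\sigma I(\D,\sigma)\geq\frac km\ln(L\alpha)-\frac{9A^2}\alpha . \label{slab}
\end{equation}
Changing one example changes the left side by $O(\ln m/m)$. By the bounded differences inequality \cite{BLM13}, it deviates from its mean by a fixed amount with probability at most $2e^{-c'm/\ln^2m}$, where $c'>0$ does not depend on $N$. This is summable and much smaller than $N^{-3}$. So (\ref{slab}) holds almost surely up to $o(1)$, which proves the claim because $L\geq K/3$.

For $2\leq\alpha\leq2A$, consider only the first $2N-1$ examples. The vectors of fields available to the two students form independent random $N$-dimensional subspaces of $\mathbb R^{2N-1}$. These meet in a uniformly random line, whose coordinates are almost surely distinct. Placing the biases at quantiles makes $u_1=u_2$ on these examples, with all $K$ values asymptotically equally frequent. Conditioning on whether an example belongs to this group changes the information by at most $\ln2$. Hence $I(\alpha)\geq(2/\alpha)\ln K-\ln2$, which suffices in this range.

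\subsection*{D. Proof of Theorem 2(b)}

For the upper bound, delete biases beyond $\Lambda$ and use (\ref{regular}) with $r_i=1/\Lambda$.

For the lower bound, give both students the bias $\lambda$ with $H(\lambda)=a=\alpha^{-1/10}$, so that $\lambda^2\sim\frac15\ln\alpha$. Set
\[
\psi(f)=\frac{\Theta(f-\lambda)-a}{\sqrt{a(1-a)}},\qquad Y_J=\frac1{\sqrt m}\sum_\mu\psi(f_1^\mu)\psi(f_2^\mu).
\]
Fix $\epsilon>0$ and a large constant $\omega$. By (\ref{cap}), we can greedily choose $M=\lfloor(\lambda/\omega)^{N-1}\rfloor$ unit vectors with pairwise $\vartheta\geq\omega/\lambda$. The fields of two of them satisfy
\[
\Prob[f,f'\geq\lambda]\leq H\big(\lambda\sqrt{2/(1+q)}\big)\leq a\,e^{-\lambda^2(1-q)/4}\leq a\,e^{-\omega^2/8}.
\]
So $|\La\psi(f)\psi(f')\Ra|\leq\epsilon$ when $\omega$ and $\alpha$ are large.

Let $J$ run over the $M^2$ pairs of these vectors. The $Y_J$ have unit variance and mutual correlations at most $\epsilon$. By the Sudakov--Fernique comparison with independent variables \cite{BLM13}, Gaussians with the same covariance have expected maximum at least $[1-o(1)]\sqrt{4(1-\epsilon)\ln M}$.

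I transfer this to $Y$ by Lindeberg's method, as in Ref.~\cite{Cha05}. Take $\beta=\sqrt N\ln\alpha$. The function $\beta^{-1}\ln\sum_Je^{\beta Y_J}$ is within $2\ln M/\beta$ of the maximum. Replace the $m$ summands of $Y$, one at a time, by Gaussian vectors with the same covariance.

The summand $\xi$ being replaced enters through $\beta^{-1}\ln[e^{t\xi}]$. Here $t=\beta/\sqrt m\leq1$, and $[\cdot]$ is an average over $J$ with weights independent of $\xi$. The first two derivatives at $t=0$ have the same expectation before and after the replacement. The third derivative of $\ln[e^{t\xi}]$ is at most $8[|\xi|^3e^{t\xi}]/[e^{t\xi}]$ in absolute value. For the original summand this is at most $8a^{-3}$. For the Gaussian one its mean is bounded, because $1/[e^{t\xi}]\leq[e^{-t\xi}]$. The total error is therefore at most
\[
Cmt^3a^{-3}/\beta+4\ln M/\beta=\sqrt N\;O\big(\alpha^{-1/5}\ln^2\alpha+\ln\ln\alpha/\ln\alpha\big).
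\]
By the bounded differences inequality, $\max_JY_J$ is within $o(\sqrt N)$ of its mean as $N\to\infty$. Since $2\ln M\sim N\ln\ln\alpha$, the best pair satisfies in the limit
\[
Y_J/\sqrt m\geq[1-o(1)]\sqrt{2(1-\epsilon)\ln\ln\alpha/\alpha}.
\]

By (\ref{regular}) and Pinsker's inequality, $|Q(u_i=1)-a|^2=O(\ln\ln\alpha/\alpha)$. So the covariance $\Delta$ of the two outputs is at least $[1-o(1)]\,a\sqrt{2(1-\epsilon)\ln\ln\alpha/\alpha}$, a quantity much smaller than $a^2$. For given margins, the mutual information of two bits increases with $\Delta\geq0$. For $\Delta\ll a^2$ it equals $[1+o(1)]\Delta^2/(2a^2)$. Letting $\epsilon\to0$ completes the proof.

\subsection*{E. Proof of Theorem 3}

Take a limit state of maximizers and put
\[
\theta=\max_i\theta_i,\qquad\delta_1=\delta_2=\delta=1/\alpha,\qquad\Delta=\alpha^{-1}\ln(2+\alpha\theta).
\]
By (\ref{blur}), $D(Q^\delta\|P^\delta)\leq2\Delta$.

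For one student, define $\chi(x)=\sum_ke^{-|x-\lambda^k|/\delta}$. Then $\chi\leq K$ and $P^\delta(\chi)\leq K\delta$, so (\ref{E}) gives $Q^\delta(\chi)\leq C\Delta$. Let $\tilde u$ be the class containing $\tilde f$, and $d_v=\mathrm{dist}(\tilde f,V_v)/\delta$. By (\ref{cross}), both $Q(\tilde u\neq u)$ and $Q(d_u)$ are at most $CQ^\delta(\chi)$. Bound the conditional entropy of $u$ by the cross entropy with weights proportional to $e^{-d_v}$:
\[
S(u|\tilde f)\leq Q(d_u)+Q\Big(\ln\sum_ve^{-d_v}\Big)\leq Q(d_u)+Q^\delta(\chi)\leq C\Delta .
\]
Under $P^\delta$ the two fields are independent given $\tau$. So under $Q$ we have $I(\tilde f_1;\tilde f_2|\tau)\leq2\Delta$, and (\ref{basic}) gives
\[
S(\tau|u_i)\leq I(\tilde f_1;\tilde f_2|\tau)+S(u_1|\tilde f_1)+S(u_2|\tilde f_2)\leq C\Delta .
\]
For the majority map $\phi$, the event $\phi(\tilde u_i)\neq\tau$ thus has $Q^\delta$-probability at most $C\Delta$. By (\ref{E}) the same holds under $P^\delta$. Since $P(\tilde u_i\neq u_i)\leq C\delta$, we obtain $\varepsilon_i\leq C\Delta$.

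On the other hand, given $f_i$, the teacher's field on a new input is Gaussian with mean $R_if_i$ and variance $\theta_i^2$. Hence
\begin{equation}
\varepsilon_i\geq\La H(|R_ig-\kappa^1|/\theta_i)\Ra\geq c\,\theta_i . \label{geom}
\end{equation}
For the last inequality, restrict the average to $|R_ig-\kappa^1|\leq\theta_i$ if $\theta_i\leq1/2$, and to $|g|\leq1$ otherwise. So $c\,\alpha\theta\leq C\ln(2+\alpha\theta)$. This bounds $\alpha\theta$, and hence $\Delta\leq C/\alpha$.

The converse is a volume argument; compare Ref.~\cite{Lon95}. The inputs $X_1^\mu$ are independent of $B_1$. Given these inputs, the remaining data depend on $B_1$ only through the pattern of labels. Summing over the patterns and using (\ref{cap}) shows that any rule has
\[
\Prob[\theta_1\leq t]\leq\Pi(m)\,t^{N-1}.
\]
By (\ref{sauer}) this tends to zero for $t=1/(2eK\alpha)$. Now apply (\ref{geom}).

\subsection*{F. Proof of Theorem 4}

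Put $\ell=\ln\alpha/\alpha$ and $r=1/\ln\alpha$. Then $\kappa^2\sim2\ln\alpha$ and $S(\tau)=[n+o(1)]\ell$. The label $\tau=1$ is the common one.

The teachers achieve $S(\tau)$. Students orthogonal to the teachers face the random map problem in $N-1$ dimensions. So Theorem 2(a) gives
\begin{equation}
I(\alpha)\geq[\max\{n,2\}-o(1)]\,\ell . \label{low}
\end{equation}

\emph{Upper bound.} Take any limit state and delete the biases beyond $\Lambda$. If student $i$ is now $r$-regular, set $s_i=1$ and $v_i=u_i$. Otherwise it has two biases less than $r$ apart, and I call it thin. In this case set
\[
s_i=\min\left\{1,\frac{(\lambda_i^1)^2}{2\ln\alpha}\right\},\qquad\delta_i=r^2\alpha^{s_i-1},
\]
and let $v_i$ be the interval containing $\tilde f_i$ when the line is cut at the four points $\lambda_i^k\pm\delta_i/r$. Number the students so that $s_1\leq s_2$, and so that student 1 is thin if either is. Let $G=D(Q_{\tau v_1}\|P_{\tau v_1})$ if student 1 is thin, and $G=0$ otherwise. I claim that
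\begin{align}
S(u_i|v_i)&=o(\ell),\label{F1}\\
G+I(v_1;v_2|\tau)&\leq[2-s_1-s_2+o(1)]\,\ell,\label{F2}\\
I(v_1;\tau)&\leq G+[ns_1+o(1)]\,\ell.\label{F3}
\end{align}

For (\ref{F1}), only thin students need an argument. Let $U$ be the set within $\delta_i/r$ of a bias. It has $P^\delta(U)\leq C/\alpha$. So (\ref{blur}) and (\ref{E}), with $e^t=\ln\alpha$, give $Q^\delta(U)=o(\ell)$. Outside $U$, the value of $v_i$ determines $u_i$ unless $|g_i|>\ln\alpha$. This exception has probability below $\alpha^{-2}$, and (\ref{F1}) follows.

For (\ref{F2}), first let both students be thin. By the chain rule and conditional independence under $P$, the left side is at most $D(Q^\delta\|P^\delta)$, and (\ref{blur}) applies.

Next let only student 1 be thin. The rare labels contribute at most $z\ln3=o(\ell)$ to $I(v_1;u_2|\tau)$. For the common label, apply Proposition 2 to $u_2$ conditionally on $v_1$. The law of $\tilde f_2$ under $P^\delta(\cdot|\tau=1)$ is at most $1/(1-z)$ times its unconditional Gaussian law. So using the former as reference measure costs only $O(z)$. The chain rule then bounds the left side of (\ref{F2}) by
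\[
(1+\epsilon)\sum_jc_jD\big(Q^{\delta^{(j)}}\|P^{\delta^{(j)}}\big)+O(z),\qquad\delta^{(j)}=(\delta_1,\eta r2^{-j}).
\]
By (\ref{blur}) this is at most $(1+\epsilon)(1-s_1)\ell+o(\ell)$, for every $\epsilon>0$.

If both students are regular, treat the rare labels and the reference measure in the same way, and apply Proposition 2 twice as in (\ref{regular}). The result is $O(\ln\ln\alpha/\alpha)=o(\ell)$.

For (\ref{F3}), the case $s_1=1$ follows from $I(v_1;\tau)\leq S(\tau)$. Otherwise $\varphi(\lambda_1^1)=\alpha^{-s_1}/\sqrt{2\pi}$, and I use
\[
I(v_1;\tau)\leq D(Q_{\tau v_1}\|P_\tau\otimes P_{v_1})=G+Q\left(\ln\frac{P(v_1|\tau)}{P(v_1)}\right).
\]
For the common label the ratio is at most $1/(1-z)$. For a rare label it is at most $\alpha^{s_1+o(1)}$, for the following reasons. An unbounded interval has $P(v_1)\geq cr\varphi(\lambda_1^1)$. On a bounded interval the density of $\tilde f_1$ is at least $c\varphi(\lambda_1^1)$. Its conditional density is at most $C\kappa$, since the teacher's field has conditional density at most $\kappa+1$ and $\max\{|R_1|,\theta_1\}\geq2^{-1/2}$. The rare labels have total weight $z$, which proves (\ref{F3}).

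Combining the three claims with (\ref{chain}) gives
\begin{equation}
I(u_1;u_2)\leq[ns_1+2-s_1-s_2+o(1)]\,\ell\leq[\max\{n,2\}+o(1)]\,\ell . \label{up}
\end{equation}
Together with (\ref{low}), this determines $I(\alpha)$.

\emph{Part (a).} For $n<2$, Eqs.~(\ref{low}) and (\ref{up}) force $s_1,s_2\to0$. So both students are thin, with biases $o(\kappa)$. On new inputs $I(u_1;u_2)\leq I(u_1;\tau)$. The bound on the ratio above also holds without noise and with $u_1$ in place of $v_1$. It gives $I(u_1;\tau)\leq[ns_1+o(1)]\ell=o(\ell)$.

\emph{Parts (b) and (c).} Fix $0<\epsilon<1/4$, and let $V=[-(1-\epsilon)\kappa,(1-\epsilon)\kappa]$. Call a class light if $Q(u)\leq\alpha^{-1+\epsilon}$.

A class of length at least $r$ which meets $V$ is not light. To see this, take a subinterval of length $r$ meeting $V$, and noise $\delta=r^3$. The middle third of the subinterval has $P^\delta$-measure at least $\alpha^{-(1-\epsilon)^2-o(1)}$. The divergence in (\ref{blur}) is $o(\ell)$, and the noise exceeds $r/3$ with probability below $\alpha^{-2}$. The last inequality in (\ref{E}) proves the assertion.

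In both cases $s_1,s_2\to1$. In (b) this follows from (\ref{low}) and (\ref{up}). In (c) we have $S(u_i)=I(u_1;u_2)=O(\ell)$ by (\ref{up}). A thin student with a bias in $V$ would, for any smaller $\epsilon$, have two classes which are not light. It would then have $S(u_i)\gg\ell$, which is impossible. As $\epsilon$ is arbitrary, $s_i\to1$.

It follows that no light class meets $V$. Moreover, (\ref{F1}) and (\ref{F2}) give $I(u_1;u_2|\tau)=o(\ell)$. The teachers are admissible in both cases, so (\ref{basic}) yields $I(u_i;\tau)\geq[n-o(1)]\ell$.

Now drop the index $i$. The information $I(u;\tau)$ is the mean of $\ln[Q(\tau,u)/Q(\tau)Q(u)]$. This logarithm is at most $O(z)$ for the common label and at most $\ln(2/z)$ for a rare one. In a class which is not light, it is at most $(1-\epsilon)\ln\alpha$. So all but a weight $o(z)$ of the rare examples lie in light classes.

Finally take $\delta=1$, so that the divergence in (\ref{blur}) is $O(z)$. Consider the event that the label is rare and $|\tilde f\mp R\kappa|>\epsilon\kappa$, with the sign corresponding to the label. Its $P^\delta$-probability is $o(z)$. By (\ref{E}) with arbitrarily large $t$, so is its $Q^\delta$-probability. Removing the noise at most doubles this probability.

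Hence light classes come within $\epsilon\kappa$ of both $R\kappa$ and $-R\kappa$. Since they avoid $V$, we have $|R|\geq1-2\epsilon$, and they lie on opposite sides of $V$. The third class then covers $V$. So no bias was deleted, and the two biases have opposite signs and satisfy
\[
(1-\epsilon)\kappa\leq|\lambda^k|\leq(1+\epsilon)\kappa .
\]
Letting $\epsilon\to0$ completes the proof.

\begin{thebibliography}{99}
\bibitem{Tis99} N. Tishby, F. C. Pereira and W. Bialek, The information bottleneck method, Proc. 37th Allerton Conference, 368 (1999).
\bibitem{Beck92} S. Becker and G. E. Hinton, Nature {\bf 355}, 161 (1992).
\bibitem{Ji19} X. Ji, J. F. Henriques and A. Vedaldi, Invariant information clustering for unsupervised image classification and segmentation, Proc. ICCV (2019).
\bibitem{Urb03} R. Urbanczik, Learning curves for mutual information maximization, arXiv:cond-mat/0305254 (2003).
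\bibitem{Das01} S. Dasgupta, M. L. Littman and D. McAllester, PAC generalization bounds for co-training, Advances in Neural Information Processing Systems {\bf 14}, 375 (2001).
\bibitem{MZ22} A. Montanari and K. Zhou, Overparametrized linear dimensionality reductions: From projection pursuit to two-layer neural networks, arXiv:2206.06526 (2022).
\bibitem{BM23} D. Bartl and S. Mendelson, Empirical approximation of the gaussian distribution in $\mathbb R^d$, arXiv:2309.02013 (2023).
\bibitem{OAI26} OpenAI, The free energy of the spherical random perceptron, preprint, github.com/openai/math (2026).
\bibitem{CM26} H.-B. Chen and J.-C. Mourrat, On Hamilton-Jacobi equations and perceptron models, arXiv:2611.20870 (2026).
\bibitem{Cat07} O. Catoni, {\em PAC-Bayesian Supervised Classification} (IMS, 2007).
\bibitem{MZZ24} A. Montanari, Y. Zhong and K. Zhou, Tractability from overparametrization: the example of the negative perceptron, Probab. Theory Relat. Fields {\bf 188}, 805 (2024).
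\bibitem{Cov91} T. M. Cover and J. A. Thomas, {\em Elements of Information Theory} (Wiley, 1991).
\bibitem{BBL04} O. Bousquet, S. Boucheron and G. Lugosi, Introduction to statistical learning theory, in {\em Advanced Lectures on Machine Learning} (Springer, 2004).
\bibitem{Fri90} A. M. Frieze, On the independence number of random graphs, Discrete Math. {\bf 81}, 171 (1990).
\bibitem{BLM13} S. Boucheron, G. Lugosi and P. Massart, {\em Concentration Inequalities} (Oxford University Press, 2013).
\bibitem{Cha05} S. Chatterjee, A simple invariance theorem, arXiv:math/0508213 (2005).
\bibitem{Lon95} P. M. Long, On the sample complexity of PAC learning half-spaces against the uniform distribution, IEEE Trans. Neural Networks {\bf 6}, 1556 (1995).
\end{thebibliography}

\end{document}
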